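\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sk}{\mathcal{S}_{\mathrm{adm}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mtr}{\mathbf{t}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bord}{\mathbf{Bord}^{\mathrm{nc}}_{\mathrm{oc}}}
\newcommand{\Vect}{\mathbf{Vect}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cut}{cut}

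\title{A short construction of the non-semisimple open-closed 3d TFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Runkel and Wang associate an open-closed three-dimensional topological field theory to a spherical finite tensor category with a modified trace. We give a shorter proof of their theorem, under the same hypotheses.

We compute the underlying three-manifold invariant by drilling tunnels until a handlebody remains and placing a red meridian on each tunnel. Two such systems of tunnels lie in a common third one, so independence of choices has to be checked only for handlebodies. Since the tunnels are arbitrary, neither the local properties of the invariant nor the monoidality of the universal construction requires adapted cell decompositions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The state sums of Turaev--Viro \cite{TV92} and Barrett--Westbury \cite{BW96} produce a three-dimensional topological field theory (TFT) from a semisimple spherical category. Without assuming semisimplicity, Costantino, Geer, Patureau-Mirand and Turaev \cite{CGPT20} defined an invariant $\F$ of bichrome (red and blue) graphs on the boundary of a handlebody, and derived from it an invariant of closed 3-manifolds. The latter was extended to a non-compact TFT on closed surfaces in \cite{CGPV23}. Recently, Runkel and Wang \cite{RW26} constructed an open-closed theory, in which surfaces may have boundary and bordisms have a free boundary decorated by a graph.

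\medskip

In this paper we give a shorter proof of the main theorem of \cite{RW26}. The algebraic input is a spherical finite tensor category $\cC$ with a non-zero modified trace. As in \cite{RW26}, there are two steps. The first is to define an invariant $\tau_\cC(M,\Gamma)$ of a compact 3-manifold $M$ with a $\cC$-coloured graph $\Gamma\subset\bd M$, where every component of $M$ must carry an edge with a projective colour. The second is to apply the universal construction of \cite{BHMV95} to $\tau_\cC$.

Our definition of the invariant is as follows. Choose a finite set $A$ of disjoint properly embedded arcs, or tunnels, whose exterior $M_A$ is a disjoint union of handlebodies. Let $\mu_A$ consist of one red meridian for each tunnel, and put
\[
\tau_\cC(M,\Gamma):=\F(M_A,\Gamma\cup\mu_A)\ .
\]

\begin{thm}[Theorem \ref{thm:tau} and Proposition \ref{prop:compare}]
The scalar $\tau_\cC(M,\Gamma)$ is independent of $A$ and is a diffeomorphism invariant of $(M,\Gamma)$. It equals the scalar defined in \cite{RW26}, for every choice of the auxiliary data used there.
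\end{thm}

This contains \cite[Thm.\,1.1]{RW26}. The point of our definition is that one can always drill further. Two choices of $A$ can be made disjoint and then enlarged to a common third choice. It therefore suffices to compare two \emph{handlebodies}, one obtained from the other by drilling. For these we check a single identity against handle slides and stabilisations (Proposition~\ref{prop:key}). In particular, disconnected boundaries, and boundary components without projective edges, need no separate treatment.

The second step gives the main theorem, which is \cite[Thm.\,1.2]{RW26}.

\begin{thm}[Theorem \ref{thm:TFT}]
The universal construction applied to $\tau_\cC$ yields a symmetric monoidal functor $\cV:\Bord(\cC)\to\Vect_\kk$ extending $\tau_\cC$. Each state space $\cV(\Sigma,L)$ is a quotient of the admissible skein module $\sk(\Sigma,L)$, and so is finite-dimensional.
\end{thm}

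We follow Runkel and Wang in deducing this from the fact that graphs on the collar $\Sigma\times[0,1]$ span the state space (Proposition~\ref{prop:collar}). In \cite{RW26} the invariant is defined by a cell decomposition and a spanning tree of its dual graph. The proof of the spanning property then requires compatible decompositions and trees on several glued manifolds. With the present definition it is enough to build a bordism from the collar by handles of index at most two, drill out the 2-handles, cut the 1-handles and evaluate the 0-handles.

Several of the ideas below have earlier sources. For closed manifolds, the use of Heegaard diagrams is due to \cite{CGPT20}, whose red digging move is the drilling of a boundary-parallel tunnel. That method is extended to graphs in the interior of closed manifolds in \cite{BCG26}. Tubes with a red meridian also occur in \cite{CGPV23} and, for semisimple $\cC$, in the alterfold theory of \cite{LMWW23}. Our reduction to handlebodies is modelled on Lei's proof of the Reidemeister--Singer theorem \cite{Lei00}, see also \cite[Sec.\,7]{Sch02}.

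We take from the literature the same facts about skein modules and $\F$ as \cite{RW26} does. They are stated in Proposition~\ref{prop:skein} and Theorems~\ref{thm:F} and~\ref{thm:red}. On the topological side, the classical moves on Heegaard diagrams (Theorem~\ref{thm:RS}) take the place of Kirillov's subdivision theorem \cite{Kir12}. We use no result proved in \cite{RW26}. Nor do we use the TFT of \cite{CGPV23} or the presentation of the bordism category \cite{Juh18} on which it rests.

\medskip

Sections \ref{sec:alg} and \ref{sec:hb} recall the algebraic data and the handlebody invariant. Section \ref{sec:tau} treats the invariant $\tau_\cC$, and Section \ref{sec:TFT} the field theory.

\bigskip

\noindent\textbf{Conventions.}
The field $\kk$ is algebraically closed, of any characteristic. Manifolds are compact and oriented, and diffeomorphisms preserve orientations. We smooth corners and pass between PL and smooth structures without comment. A handlebody is connected, and a multi-handlebody is a finite disjoint union of handlebodies.

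\section{Algebraic input}\label{sec:alg}

\subsection{Spherical finite tensor categories}

We fix a pivotal unimodular finite tensor category $\cC$ over $\kk$ \cite{EGNO} and a non-zero two-sided modified trace $\mtr$ on its ideal $\Proj_\cC$ of projective objects. Thus $\mtr$ is a family of linear forms $\mtr_P:\End(P)\to\kk$ which is cyclic and compatible with left and right partial traces. The input of \cite{RW26} also includes a surjection $\pi_\one:P_\one\to\one$ from the projective cover of the unit. It only fixes a normalisation and will not appear below.

For $P\in\Proj_\cC$ the pairing $\cC(\one,P)\times\cC(P,\one)\to\kk$, $(f,g)\mapsto\mtr_P(f\circ g)$, is non-degenerate \cite[Cor.\,5.6]{GKP22}. Given dual bases $\{\alpha_i\}\subset\cC(P,\one)$ and $\{\alpha^i\}\subset\cC(\one,P)$, set
\begin{equation}\label{eq:Omega}
\Omega_P:=\sum_i\alpha_i\otimes_\kk\alpha^i\ ,\qquad
\Lambda_P:=\sum_i\alpha^i\circ\alpha_i\in\End(P)\ .
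\end{equation}

\subsection{Chromatic maps}

Let $G$ be a projective generator and let $P\in\Proj_\cC$. A \emph{chromatic map} is a morphism $c_P\in\End(P\otimes G)$ such that, for all $X\in\cC$,
\[
(\id_P\otimes\widetilde{\mathrm{ev}}_G\otimes\id_X)\circ(c_P\otimes\Lambda_{G^*\otimes X})\circ(\id_P\otimes\mathrm{coev}_G\otimes\id_X)=\id_{P\otimes X}\ .
\]
Here $\mathrm{coev}_G:\one\to G\otimes G^*$ and $\widetilde{\mathrm{ev}}_G:G\otimes G^*\to\one$ are duality morphisms, and the tensor factors are ordered as in \cite{RW26}. Chromatic maps exist for all $P$ and $G$ \cite[Sec.\,1.9 and Thm.\,4.2]{CGPV23}.

Dualising a pair of dual bases for $G$ gives a pair of dual bases for $G^*$ \cite[Lem.\,1.1]{CGPV23}. The case $X=\one$ of the definition therefore reads
\begin{equation}\label{eq:chrom}
\sum_i(\id_P\otimes\alpha_i)\circ c_P\circ(\id_P\otimes\alpha^i)=\id_P\ ,
\qquad\text{where }\ \Omega_G=\sum_i\alpha_i\otimes_\kk\alpha^i\ .
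\end{equation}

\section{The handlebody invariant}\label{sec:hb}

\subsection{Admissible skein modules}

A \emph{$\bd$-marked surface} $(\Sigma,L)$ is a surface $\Sigma$ with a finite set $L\subset\bd\Sigma$ of signed points labelled by objects of $\cC$. A \emph{blue graph} in it is an embedded string diagram ending in $L$: its oriented edges, which may be circles, are coloured by objects, and its coupons by morphisms. We call an edge \emph{projective} if its colour is. The graph is \emph{admissible} if there is a projective edge in every component of $\Sigma$.

Let $K$ be a square in the interior of $\Sigma$. Consider blue graphs $\Gamma_i$ which agree outside $K$ and meet $\bd K$ transversally in its top and bottom sides. The sum $\sum_ia_i\Gamma_i$ is a \emph{skein relation} for $K$ if the morphisms $f_i$ represented by $\Gamma_i\cap K$ satisfy $\sum_ia_if_i=0$. The relation is \emph{admissible} if every component of $\Sigma\setminus K$ meets a projective edge. The \emph{admissible skein module} $\sk(\Sigma,L)$ is the span of the admissible blue graphs modulo the admissible skein relations. Isotopic graphs have the same class in it. We omit $L$ when it is empty.

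\begin{prop}\label{prop:skein}
Let $(\Sigma,L)$ be a $\bd$-marked surface.
\begin{enumerate}
\item $\sk(\Sigma,L)$ is finite-dimensional \cite[Prop.\,5.6]{RST24}.
\item $\sk(\Sigma)$ is spanned by graphs all of whose edges are projective \cite[Prop.\,2.4]{CGP23}.
\end{enumerate}
\end{prop}

\subsection{Handlebody invariants}

Let $M$ be a 3-manifold and $\Gamma\subset\bd M$ a blue graph. A \emph{cutting disc} is a properly embedded disc $D\subset M$ whose boundary avoids the coupons, is transverse to the edges, and meets a projective edge. The tensor product $P$ of the colours met by $\bd D$, dualised according to orientation, is then projective. Let $\cut_DM$ be $M$ cut along $D$. Join the loose ends of $\Gamma$ to one new coupon on each copy of $D$, and colour this pair of coupons by $\Omega_P$. The result is a linear combination $\cut_D\Gamma$ of graphs on $\bd(\cut_DM)$. All invariants are extended linearly to such combinations.

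\begin{thm}[{\cite[Thm.\,2.1]{CGPT20}, \cite[Thm.\,4.1 and 4.3]{CGP23}}]\label{thm:F}
There is a unique family of linear forms $\F(H,-):\sk(\bd H)\to\kk$, indexed by multi-handlebodies $H$, with the following properties.
\begin{enumerate}
\item It is invariant under diffeomorphisms and multiplicative under disjoint union.
\item On the 3-ball, the closure of a coupon $f\in\End(P)$, $P\in\Proj_\cC$, has value $\mtr_P(f)$.
\item $\F(H,\Gamma)=\F(\cut_DH,\cut_D\Gamma)$ for every cutting disc $D$.
\end{enumerate}
\end{thm}

\subsection{Bichrome graphs}

A \emph{bichrome graph} is a blue graph together with finitely many unoriented simple closed \emph{red curves}, disjoint from it and from each other. It is admissible if its blue part is.

Choose an embedded path from a projective edge to a red curve $\omega$ which crosses no red curve. Drag that edge along the path until it is next to $\omega$, pushing ahead any blue edges in the way. The tensor product $P$ of the resulting parallel strands is projective. Now orient $\omega$, colour it by $G$, and join it to these strands by a coupon $c_P$. This operation is a \emph{red-blue modification}.

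\begin{remark}\label{rem:local}
Let $U$ be a connected open subset of the surface which meets a projective edge. Suppose that each red curve either lies in $U$ or misses $U$. Then all red curves in $U$ can be turned blue by modifications inside $U$. Indeed, follow a path in $U$ from a projective edge to the first red curve it meets, modify that curve, and repeat.
\end{remark}

Let $a$ be an arc from an edge or curve $e$ to a different curve $\omega$, with interior disjoint from the graph. To \emph{slide} $e$ over $\omega$ along $a$ is to replace $e$ by its band sum along $a$ with a parallel copy of $\omega$.

\begin{thm}[{\cite[Lem.\,2.6 and 2.8]{CGPV23}, see also \cite[Prop.\,5.16]{CGHP26}}]\label{thm:red}
Let $\Gamma$ be an admissible bichrome graph on a closed surface $S$.
\begin{enumerate}
\item All blue graphs obtained from $\Gamma$ by red-blue modifications have the same class in $\sk(S)$.
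\item This class is unchanged when a projective edge of $\Gamma$ slides over a red curve.
\end{enumerate}
\end{thm}

For $S=\bd H$ we write $\F(H,\Gamma)$ for the value of $\F(H,-)$ on this class. The extended invariant is again diffeomorphism invariant and multiplicative. We need three more of its properties. The third is a special case of the digging move in \cite[Sec.\,5]{CGPT20}.

\begin{lemma}\label{lem:F}
The invariant $\F$ of admissible bichrome graphs has the following properties.
\begin{enumerate}
\item It respects admissible skein relations in squares disjoint from the red curves.
\item It is invariant under cutting along cutting discs disjoint from the red curves.
\item Let $H'$ be obtained from a handlebody $H$ by attaching a 1-handle inside a disc $O\subset\bd H\setminus\Gamma$, so that $O$ is replaced by a punctured torus. Let $\ell$ be a red curve in this punctured torus which meets the boundary of the co-core $D$ transversally in one point. Then $\F(H',\Gamma\cup\ell)=\F(H,\Gamma)$.
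\end{enumerate}
\end{lemma}

\begin{proof}
Every component of the complement of the square, of the boundary of the cutting disc, or of $O$, respectively, meets a projective edge. By Remark~\ref{rem:local} we can turn the red curves in this complement blue, in the same way in all terms of the claimed identity. Parts (1) and (2) then follow from Theorem~\ref{thm:F}.

For (3), turn $\ell$ blue using a path which misses $\bd D$, and cut along $D$. This gives back $H$. What remains of $\ell$ is a coupon $c_P$ with two $G$-coloured legs, which end in the two coupons of $\Omega_G$. After shrinking the legs, this is the left hand side of \eqref{eq:chrom} inside a small square. Replacing it by $\id_P$ is an admissible skein relation, because the strands forming $P$ continue outside the square. The resulting graph is isotopic to $\Gamma$.
\end{proof}

\section{Three-manifold invariant}\label{sec:tau}

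\subsection{Tunnels and Heegaard diagrams}

A \emph{set of tunnels} in a 3-manifold $M$ is a finite set $A$ of disjoint properly embedded arcs. Removing thin open tubular neighbourhoods of the arcs gives the exterior $M_A$. Each arc contributes an annulus to $\bd M_A$, and $\mu_A$ denotes the union of the core circles of these annuli. Conversely, if $\beta$ is a system of disjoint simple closed curves in $\bd M$, then $M[\beta]$ denotes $M$ with 2-handles attached along $\beta$. Thus
\[
M=M_A[\mu_A]\ ,
\]
and the tunnels are the co-cores of the 2-handles. A graph in $\bd M$ which misses the ends of $A$, respectively the curves $\beta$, is also a graph in the boundary of $M_A$, respectively of $M[\beta]$.

An isotopy of $M$ can move the ends of $A$ into any open subset of $\bd M$ which meets every component of $\bd M$. We use this to keep the ends away from graphs and discs.

\begin{lemma}\label{lem:handles}
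Let $\Sigma\subset\bd M$ be a subsurface, possibly empty, such that every component of $M$ meets $\bd M\setminus\Sigma$. Then there is a set of tunnels $A$ with ends in $\bd M\setminus\Sigma$ such that $M_A$ is obtained from a collar of $\Sigma$ by attaching 0- and 1-handles away from $\Sigma$. For $\Sigma=\emptyset$ this means that $M_A$ is a multi-handlebody.
\end{lemma}

\begin{proof}
Take a handle decomposition of $M$ relative to $\Sigma$, ordered by index. By the hypothesis, it can be chosen without 3-handles; this is the usual elimination of 0-handles \cite[Ch.\,6]{RS72}, applied to the dual decomposition. Let $A$ be the set of co-cores of the 2-handles.
\end{proof}

A \emph{compression body} $Y$ is either a handlebody, in which case $\bd_-Y=\emptyset$, or a connected manifold obtained from $\bd_-Y\times[0,1]$, with $\bd_-Y$ a closed surface, by attaching 1-handles to one side. We put $\bd_+Y=\bd Y\setminus\bd_-Y$. A \emph{minimal disc system} is a set of disjoint discs with boundary in $\bd_+Y$ which cuts $Y$ into a single ball in the first case, and into $\bd_-Y\times[0,1]$ in the second. A \emph{Heegaard splitting} is a decomposition into two compression bodies glued along $\bd_+$. We recall two classical facts.

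\begin{thm}\label{thm:RS}\leavevmode
\begin{enumerate}
\item Two Heegaard splittings of a connected 3-manifold which partition its boundary in the same way become isotopic after stabilisations \textup{(}Reidemeister and Singer \cite{Rei33,Sin33}; see \cite[Sec.\,7]{Sch02} for manifolds with boundary\textup{)}.
\item Two minimal disc systems of a compression body $Y$ with no sphere in $\bd_-Y$ are related by isotopies and slides of one disc over another \cite[Prop.\,B.1]{Bon83}.
\end{enumerate}
\end{thm}

A \emph{diagram} is a pair $(H,\beta)$ consisting of a handlebody $H$ and a system $\beta$ of disjoint simple closed curves in $\bd H$. The following \emph{moves} preserve the diffeomorphism type of $H[\beta]$:
\begin{itemize}
\item diffeomorphisms of pairs, which include isotopies of $\beta$;
\item slides of one curve of $\beta$ over another (the inverse of a slide is a slide, up to isotopy);
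\item the \emph{stabilisation} $(H,\beta)\mapsto(H',\beta\cup\ell)$, with $H'$ and $\ell$ as in Lemma~\ref{lem:F}\,(3) for a disc $O$ disjoint from $\beta$, and its inverse, the \emph{destabilisation}.
\end{itemize}
We use Theorem~\ref{thm:RS} only in the following form.

\begin{cor}\label{cor:RS}
If $V=H[\beta]$ is a handlebody, then finitely many moves transform $(H,\beta)$ into $(V,\emptyset)$.
\end{cor}

\begin{proof}
Shrinking $H$ slightly splits $V$ into a handlebody and a compression body $Y$ with $\bd_-Y=\bd V$, in which $\beta$ bounds a minimal disc system. The same applies to the diagram $(V,\emptyset)$. If $V$ is a ball, cap off $\bd V$, so that both are splittings of the 3-sphere. Stabilising a diagram stabilises its splitting. By Theorem~\ref{thm:RS}\,(1), the two splittings agree after stabilisations and a diffeomorphism. Part (2) then relates the two systems of curves.
\end{proof}

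\subsection{Bulk-admissible graphs and the invariant \texorpdfstring{$\tau$}{tau}}

A bichrome graph $\Gamma\subset\bd M$ is \emph{bulk-admissible} if every component of $M$ has a projective edge somewhere on its boundary. Only blue graphs are considered in \cite{RW26}, but it is convenient to allow red curves from the start.

\begin{definition}\label{def:tau}
Let $\Gamma\subset\bd M$ be bulk-admissible. A \emph{tunnel system} for $(M,\Gamma)$ is a set of tunnels $A$, with ends away from $\Gamma$, such that $M_A$ is a multi-handlebody. Colouring $\mu_A$ red, we set
\[
\tau_\cC(M,\Gamma):=\F(M_A,\Gamma\cup\mu_A)\ .
\]
\end{definition}

Tunnel systems exist by Lemma~\ref{lem:handles}. Drilling does not disconnect a 3-manifold, and a handlebody has connected boundary. Hence $\Gamma\cup\mu_A$ is admissible on $\bd M_A$, and the right hand side is defined.

\begin{thm}\label{thm:tau}
The scalar $\tau_\cC(M,\Gamma)$ is independent of the tunnel system. It is invariant under diffeomorphisms of $(M,\Gamma)$, it is multiplicative under disjoint union, and it equals $\F(M,\Gamma)$ if $M$ is a multi-handlebody.
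\end{thm}

We prove the theorem in Section~\ref{sec:tau-proof}. First we use it to identify $\tau_\cC$ with the invariant of Runkel and Wang.

\subsection{Comparison to the definition in \texorpdfstring{\cite{RW26}}{[RW26]}}

Let $M$ be connected and let $\Gamma$ be blue and bulk-admissible. The definition in \cite[Sec.\,4.2]{RW26} involves three choices.
\begin{itemize}
\item A PLCW decomposition of $M$ \cite{Kir12}, for example a triangulation, in general position with respect to $\Gamma$. Let $H$ be a regular neighbourhood of its 1-skeleton.
\item A spanning tree $\mathfrak T$ of the dual graph $\mathfrak G$. This graph has a vertex for each 3-cell, one further vertex $v_0$ for all of $\bd M$, and an edge for each 2-cell, joining the vertices on its two sides.
\item A set $Q\subset\bd M\setminus\Gamma$ consisting of one interior point of each boundary 2-cell. Pushing $\Gamma$ radially away from $Q$ gives an isotopic graph $\Gamma_Q$ in the interior of $H\cap\bd M$.
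\end{itemize}
The \emph{belt} of a 2-cell $W$ is the boundary of the disc $\overline{W\setminus H}$, taken up to isotopy in $\bd H\setminus\Gamma_Q$. Let $\beta$ consist of the belts of the 2-cells which are not edges of $\mathfrak T$, coloured red. Runkel and Wang assign to $(M,\Gamma)$ the scalar $\F(H,\Gamma_Q\cup\beta)$. For disconnected $M$ they take the product over the components.

\begin{prop}\label{prop:compare}
For all such choices, $\F(H,\Gamma_Q\cup\beta)=\tau_\cC(M,\Gamma)$.
\end{prop}

\begin{proof}
The manifold $M$ is obtained from $H$ by attaching a 2-handle along the belt of each 2-cell and a 3-handle for each 3-cell. None of these handles meets $\Gamma_Q$. Each of the two disc faces of a 2-handle lies on a 3-handle or in $\bd M$, as recorded by the ends of the corresponding edge of $\mathfrak G$.

Pair each 3-cell with the first edge on its path to $v_0$ in $\mathfrak T$. This is a bijection from the 3-cells to the edges of $\mathfrak T$. Remove the corresponding pairs of handles from $M$ in order of increasing distance from $v_0$. When a pair is reached, one face of its 2-handle lies on its 3-handle and the other lies in the current boundary. No 2-handle adjacent to this 3-handle has been removed yet. The pair is thus a ball which meets the current boundary in a disc, and removing it changes the manifold by a diffeomorphism fixing $\Gamma_Q$.

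What remains at the end is $H[\beta]$. Hence $(H[\beta],\Gamma_Q)\cong(M,\Gamma_Q)\cong(M,\Gamma)$. The co-cores of the 2-handles form a tunnel system for $(H[\beta],\Gamma_Q)$ with exterior $H$ and meridians $\beta$, so the claim follows from Theorem~\ref{thm:tau}.
\end{proof}

Cell decompositions play no further role.

\subsection{Proof of Theorem \ref{thm:tau}}\label{sec:tau-proof}

We begin with the case of two handlebodies.

\begin{prop}\label{prop:key}
Let $(H,\beta)$ be a diagram such that $H[\beta]$ is a handlebody. Colour $\beta$ red. For every admissible bichrome graph $\Gamma$ on $\bd H$ disjoint from $\beta$,
\begin{equation}\label{eq:key}
\F(H,\Gamma\cup\beta)=\F(H[\beta],\Gamma)\ .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be the surface obtained by cutting $\bd H$ along $\beta$. It is the complement of disjoint discs in $\bd(H[\beta])$, so it is connected. We make two preparations.

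First, red-blue modifications and admissible skein relations inside $U$ change neither side of \eqref{eq:key}. By Remark~\ref{rem:local} and Proposition~\ref{prop:skein}\,(2), we may therefore assume that $\Gamma$ is blue and that all its edges are projective.

Second, let $a\subset U$ be an arc joining two different boundary circles. We may also assume that $\Gamma$ misses $a$. To see this, make $\Gamma$ transverse to $a$, and let $\omega\subset\beta$ be the curve at one end of $a$. Take the intersection point closest to that end, and slide the edge through it along $a$ over $\omega$. This removes one intersection point and creates none. The left hand side of \eqref{eq:key} is unchanged by Theorem~\ref{thm:red}\,(2). So is the right hand side, since in $\bd(H[\beta])$ the slide is an isotopy across a face of a 2-handle.

We now induct on the number of moves needed to reach a diagram without curves, which is finite by Corollary~\ref{cor:RS}. For $\beta=\emptyset$ there is nothing to prove. Otherwise consider the first move. By induction, \eqref{eq:key} holds for all graphs on the diagram it produces. It thus suffices to carry $\Gamma$ through the move without changing either side of \eqref{eq:key}. For a diffeomorphism this is clear.

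\smallskip\noindent
\textbf{Case 1.} The move slides $\beta_1$ over $\beta_2$ along an arc $a$, producing $\beta'$. We may assume that $\Gamma$ misses $a$. In $\bd(H[\beta_2])$ the slide is an isotopy of $\beta_1$ supported away from $\Gamma$ and the other curves. Hence $(H[\beta],\Gamma)\cong(H[\beta'],\Gamma)$, and the right hand sides agree.

Since $a$ joins different boundary circles, $U\setminus a$ is connected. So we can turn $\beta_1$ blue using a path in $U\setminus a$. By Theorem~\ref{thm:red}\,(2), the new $G$-coloured edge can slide over $\beta_2$ along $a$. The result is a red-blue modification of $\Gamma\cup\beta'$, so the left hand sides agree as well.

\smallskip\noindent
\textbf{Case 2.} The move is a stabilisation. Isotope $\Gamma$ within $U$ off the disc $O$. The left hand side is unchanged by Lemma~\ref{lem:F}\,(3). The right hand side is unchanged because the 2-handle along $\ell$ cancels the new 1-handle, away from $\Gamma$.

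\smallskip\noindent
\textbf{Case 3.} The move is a destabilisation, which removes a curve $\ell$ and a 1-handle with co-core $D$. In $U$, the curve $\bd D$ becomes an arc joining the two sides of $\ell$, so we may assume that $\Gamma$ misses it. The punctured torus of the move is a regular neighbourhood of $\ell\cup\bd D$, so an isotopy pushes $\Gamma$ out of it. Now read the equalities of Case 2 backwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
As $\F$ is multiplicative, we may assume that $M$ is connected. Let $A$ and $A'$ be tunnel systems. Arcs in a 3-manifold are generically disjoint, so after a small isotopy fixing $\Gamma$ we have $A\cap A'=\emptyset$. Apply Lemma~\ref{lem:handles} with $\Sigma=\emptyset$ to $M_{A\cup A'}$. This gives a set of tunnels $A''$, whose ends we move off $\Gamma$ and off the annuli around $A\cup A'$. Then $B=A\cup A'\cup A''$ is a tunnel system for $(M,\Gamma)$.

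Both $M_B$ and $M_A=M_B[\mu_{B\setminus A}]$ are handlebodies. Proposition~\ref{prop:key}, applied to the bichrome graph $\Gamma\cup\mu_A$, gives the first equality in
\[
\F(M_A,\Gamma\cup\mu_A)=\F(M_B,\Gamma\cup\mu_B)=\F(M_{A'},\Gamma\cup\mu_{A'})\ ,
\]
and the second follows by symmetry. Diffeomorphism invariance and multiplicativity are inherited from $\F$. For a multi-handlebody, take $A=\emptyset$.
\end{proof}

\subsection{Drilling and cutting moves}

The freedom to choose the tunnel system transfers the local properties of $\F$ to $\tau_\cC$.

\begin{prop}\label{prop:moves}
Let $\Gamma\subset\bd M$ be a bulk-admissible bichrome graph.
\begin{enumerate}
\item For any set of tunnels $A$ with ends away from $\Gamma$, we have $\tau_\cC(M,\Gamma)=\tau_\cC(M_A,\Gamma\cup\mu_A)$.
\item A red-blue modification of $\Gamma$ does not change $\tau_\cC(M,\Gamma)$.
\item If $\Gamma$ is blue and $D$ is a cutting disc, then $\tau_\cC(M,\Gamma)=\tau_\cC(\cut_DM,\cut_D\Gamma)$.
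\item Let $\sum_ia_i\Gamma_i$ be a skein relation for a square $K\subset\bd M$, such that every component of $M$ has a projective edge not contained in $K$. Then $\sum_ia_i\tau_\cC(M,\Gamma_i)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a tunnel system $A'$ for $(M_A,\Gamma\cup\mu_A)$ with ends off the annuli around $A$. Then $A\cup A'$ is a tunnel system for $(M,\Gamma)$, and the two sides are given by the same expression.

(2) Choose a tunnel system $A$ whose ends avoid the modification. The same modification then takes place on $\bd M_A$, and Theorem~\ref{thm:red}\,(1) applies.

(3) The terms of $\cut_D\Gamma$ are bulk-admissible, as both copies of $D$ meet a projective edge. Choose a tunnel system $A$ for them with ends off the two copies of $D$. Regluing these copies amounts to attaching a 1-handle, so $M_A$ is also a multi-handlebody. Thus $A$ is a tunnel system for $(M,\Gamma)$, and $\cut_D(M_A)=(\cut_DM)_A$. Apply Lemma~\ref{lem:F}\,(2).

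(4) Choose one tunnel system with ends off $K$ and off all $\Gamma_i$, and apply Lemma~\ref{lem:F}\,(1).
\end{proof}

\section{Open-closed TFT via the universal construction}\label{sec:TFT}

\subsection{Bulk-admissible bordisms}

We recall the category $\Bord(\cC)$ of \cite[Sec.\,5.1]{RW26}. Its objects are the $\bd$-marked surfaces. A \emph{bordism} $(M,\Gamma):(\Sigma,L)\to(\Sigma',L')$ consists of a 3-manifold $M$ with corners and a blue graph $\Gamma$. The corners divide $\bd M$ into a \emph{gluing boundary}, which is identified with $-\Sigma\sqcup\Sigma'$, and a \emph{free boundary}. The graph $\Gamma$ lies in the free boundary and ends in $-L\sqcup L'$. The bordism is \emph{bulk-admissible} if every component of $M$ which does not meet the source $\Sigma$ carries a projective edge.

Morphisms are the classes $[M,\Gamma]$ of bulk-admissible bordisms under diffeomorphisms respecting the graphs and the boundary identifications. Composition is gluing, and the symmetric monoidal structure is disjoint union. An endomorphism of $\emptyset$ is a 3-manifold with a bulk-admissible blue graph in the sense of Section~\ref{sec:tau}, so $\tau_\cC$ is defined on it. The empty manifold has value~$1$.

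\subsection{Universal construction}

Let $\widetilde\cV(\Sigma,L)$ and $\widetilde\cV'(\Sigma,L)$ be the vector spaces freely generated by the morphisms $\emptyset\to(\Sigma,L)$ and $(\Sigma,L)\to\emptyset$, respectively. They are paired by $\langle u,v\rangle:=\tau_\cC(u\circ v)$. Following \cite{BHMV95}, define
\[
\cV(\Sigma,L):=\widetilde\cV(\Sigma,L)\big/\{v\mid\langle u,v\rangle=0\text{ for all }u\in\widetilde\cV'(\Sigma,L)\}\ .
\]
A morphism $f$ acts by $v\mapsto f\circ v$. This descends to the quotients because $\langle u,f\circ v\rangle=\langle u\circ f,v\rangle$. We obtain a functor $\cV:\Bord(\cC)\to\Vect_\kk$.

Regard $\Sigma\times[0,1]$ as a bordism $\emptyset\to\Sigma$ with gluing boundary $\Sigma\times\{1\}$. As in \cite{RW26}, we identify its free boundary $(\Sigma\times\{0\})\cup(\bd\Sigma\times[0,1])$ with $\Sigma$, and the skein module of this free boundary with $\sk(\Sigma,L)$. An admissible blue graph $\Gamma$ in $(\Sigma,L)$ then gives a vector $[\Sigma\times[0,1],\Gamma]\in\cV(\Sigma,L)$, called a \emph{collar element}.

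\begin{prop}\label{prop:collar}
The collar elements span $\cV(\Sigma,L)$.
\end{prop}

We postpone the proof to Section~\ref{sec:collar} and deduce the main theorem. This deduction is the usual one for the universal construction, compare \cite{BHMV95} and \cite[Sec.\,5.2]{RW26}.

\begin{thm}\label{thm:TFT}
The functor $\cV:\Bord(\cC)\to\Vect_\kk$ is symmetric monoidal, and it sends a morphism $[M,\Gamma]:\emptyset\to\emptyset$ to multiplication by $\tau_\cC(M,\Gamma)$. For each $\bd$-marked surface, taking collar elements defines a surjection
\[
E(\Sigma,L):\sk(\Sigma,L)\to\cV(\Sigma,L)\ .
\]
In particular, all state spaces are finite-dimensional.
\end{thm}

\begin{proof}
Take an admissible skein relation on the free boundary of $\Sigma\times[0,1]$ and glue on any morphism $(\Sigma,L)\to\emptyset$. The result satisfies the hypothesis of Proposition~\ref{prop:moves}\,(4). So the relation vanishes in $\cV(\Sigma,L)$, and $E(\Sigma,L)$ is well-defined. It is surjective by Proposition~\ref{prop:collar}, and $\cV(\Sigma,L)$ is finite-dimensional by Proposition~\ref{prop:skein}\,(1).

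For the empty surface, multiplicativity gives $\langle u,v\rangle=\tau_\cC(u)\tau_\cC(v)$. Hence $\tau_\cC$ induces an isomorphism $\cV(\emptyset)\cong\kk$ sending the empty bordism to $1$, and a closed bordism acts by its invariant.

For $\bd$-marked surfaces $S_1$ and $S_2$, consider
\[
\Psi:\cV(S_1)\otimes_\kk\cV(S_2)\to\cV(S_1\sqcup S_2)\ ,\qquad v_1\otimes v_2\mapsto v_1\sqcup v_2\ .
\]
This map is well-defined, since
\[
\langle u,v_1\sqcup v_2\rangle=\langle u\circ(v_1\sqcup\id),v_2\rangle=\langle u\circ(\id\sqcup v_2),v_1\rangle\ .
\]
It is surjective by Proposition~\ref{prop:collar}, because a collar element for $S_1\sqcup S_2$ is a disjoint union of collar elements. To see that it is injective, note that the forms $\langle u_j,-\rangle$ span the dual space of $\cV(S_j)$, and that by multiplicativity
\[
\langle u_1\sqcup u_2,\Psi(-)\rangle=\langle u_1,-\rangle\otimes\langle u_2,-\rangle\ .
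\]
Thus every linear form on the tensor product vanishes on $\ker\Psi$. Finally, $\Psi$ is natural and compatible with the associativity, unit and symmetry constraints, because disjoint union of bordism classes is.
\end{proof}

\subsection{Proof of Proposition \ref{prop:collar}}\label{sec:collar}

Let $[M,\Gamma]:\emptyset\to(\Sigma,L)$ be a morphism. The moves of Proposition~\ref{prop:moves}, when performed in $M$ away from the gluing boundary, can equally be performed in $N\cup_\Sigma M$ for every morphism $[N,\Phi]:(\Sigma,L)\to\emptyset$. They preserve $\tau_\cC(N\cup_\Sigma M,\Phi\cup\Gamma)$. A sequence of such moves which ends with blue graphs therefore preserves the class of $[M,\Gamma]$ in $\cV(\Sigma,L)$. We use this to remove the handles of $M$ in decreasing order of index.

\smallskip\noindent
\textbf{2-handles.}
As the source is empty, each component of $M$ has a projective edge on its free boundary. So Lemma~\ref{lem:handles} applies to the gluing boundary $\Sigma\subset\bd M$. It gives tunnels $A$, with ends away from $\Gamma$, such that $M_A$ is $\Sigma\times[0,1]$ with 0- and 1-handles attached.

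Each component of a manifold of this form has connected free boundary. Indeed, this holds for the collar and for balls, and it is preserved when a 1-handle is attached. By Remark~\ref{rem:local}, we can thus turn $\Gamma\cup\mu_A$ into a blue graph $\Gamma'$ by modifications inside the free boundary of $M_A$. Proposition~\ref{prop:moves}\,(1) and (2) give $[M,\Gamma]=[M_A,\Gamma']$ in $\cV(\Sigma,L)$.

\smallskip\noindent
\textbf{1-handles.}
Let $D$ be the co-core of a 1-handle. The free boundary of the component containing $D$ is connected, so an isotopy of $\Gamma'$ drags a projective edge across $\bd D$ and makes $D$ a cutting disc. Cut along $D$, using Proposition~\ref{prop:moves}\,(3). The result is a linear combination of bulk-admissible bordisms of the same form with one 1-handle fewer. Repeat until no 1-handles are left.

\smallskip\noindent
\textbf{0-handles.}
Each term is now the disjoint union of $\Sigma\times[0,1]$ and some 3-balls, with a projective edge on every component. By multiplicativity of $\tau_\cC$, the balls can be replaced by their invariants, which are scalars. This expresses $[M,\Gamma]$ as a linear combination of collar elements. \qed

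\end{document}
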